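\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\title{On the reduction of the length of Melnikov functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be the first non-zero Melnikov function of a polynomial perturbation of a plane foliation $dF=0$ along a cycle $\gamma$. Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera bounded the length of $M$, as an iterated integral, by the orbit depth of $\gamma$, and conjectured that this bound is optimal. We disprove the conjecture. For $F=(x^2-1)(y^2-1)$ the orbit depth is infinite, but $M$ always has length at most three and satisfies a Fuchsian equation of order at most four. For arbitrary $F$ we bound the powers of the logarithm in the expansion of $M$ at an atypical value, independently of the perturbation. This gives uniform bounds on the length and the order for a class of polynomials which includes some of Lotka-Volterra type.
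\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a polynomial on $\C^2$ and $\gamma(t)\subset F^{-1}(t)$ a continuous family of loops. Given a polynomial one-form $\omega$, consider the foliation
\begin{equation}\label{fol}
dF+\ep\omega=0
\end{equation}
and its holonomy along $\gamma$, written in the coordinate $t=F$ on a transversal:
\begin{equation}\label{ret}
P_\gamma(t)=t+\ep^\mu M(t)+O(\ep^{\mu+1}),\qquad M\not\equiv0 .
\end{equation}
The function $M$ is the first non-zero Melnikov (or Poincar\'e-Pontryagin) function. In the real case its zeros govern the limit cycles born from the ovals of $F$. For $\mu=1$ it is an Abelian integral. In general, by a theorem of Gavrilov \cite{G} based on the algorithm of Fran\c coise \cite{Fr}, it is an iterated integral of length at most $\mu$, and it solves a Fuchsian equation whose order is at most exponential in $\mu$. Since $\mu$ may be arbitrarily large for a fixed $F$, one looks for bounds, independent of $\omega$, on
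\begin{itemize}
\item the length of $M$ as an iterated integral,
\item the order of the minimal linear equation satisfied by $M$.
\end{itemize}

Gavrilov and Iliev \cite{GI} gave a topological condition under which $M$ is always an Abelian integral, and showed that this need not hold in general. Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera \cite{M1} proved that the length never exceeds a topological invariant of $(F,\gamma)$, the \emph{orbit depth}. They conjectured that this bound is optimal. In \cite{M2} they found that the oval of
$$
F=(x^2-1)(y^2-1)
$$
around the origin has infinite orbit depth. The conjecture therefore predicts Melnikov functions of arbitrarily large length for this polynomial. They constructed one of length three, and found an obstruction, at the lowest order in $\ep$, to going further. The invariants of products of four lines are studied again in \cite{M3}. In \cite{M4} the Ritt-Raudenbush theorem is used to show that, for each $j$, the length is at most $\mu-j$ once $\mu$ is large enough. To our knowledge, no bound independent of $\mu$ has been obtained in any case of infinite depth.

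One step of our argument follows the paper \cite{BG} of Bobie\'nski and Gavrilov. They observed that, when algebraic coefficients are allowed, the minimal annihilator of a function is a quotient of Wronskians, built on its orbit under a finite index subgroup of the monodromy group. We use such a quotient for the annihilator in Theorem \ref{local}. For the bounds we work with the whole holonomy map rather than with one of its coefficients. A power of a local monodromy is a product of Dehn twists. After $k$ such turns the holonomy is multiplied by a product of flows $e^{kx_1}\cdots e^{kx_n}$, and we take Wronskians with respect to $k$. Theorem \ref{flows} says that the first non-zero term of this product is a polynomial in $k$ whose degree is bounded in terms of $n$ alone. The induction in its proof is modelled on the Wronskian estimates for zeros of sums of products in \cite{VP,KPT}, and on the theory of Pfaffian chains \cite{Kh}.

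The consequences for Melnikov functions are Theorems \ref{local} and \ref{global}. The first holds for every $F$ and $\gamma$. It bounds, independently of $\omega$, the powers of the logarithm in $M$ at an atypical value. Expansions of this kind near cycles with one and two saddles were studied in \cite{R,G2}. The second theorem bounds both the length and the order, when all atypical values but one come from cycles in the orbit of $\gamma$. We do not prove such a global bound for every $F$; that question remains open.

Section \ref{examples} contains the examples. In section \ref{square} we prove that for $F=(x^2-1)(y^2-1)$ the length of $M$ is at most three, whatever the perturbation. Thus the conjecture of \cite{M1} is false, and the example of length three in \cite{M2} is extremal. In section \ref{lv} we treat the Lotka-Volterra polynomials of \cite{BG}.

\section{Statement of the result}

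We assume that the generic fiber of $F$ is connected, and we allow the coefficients of $\omega$ to depend analytically on $\ep$. Let $\Delta$ be the finite set of atypical values of $F$. Fix $t_0\notin\Delta$ and $p_0\in F^{-1}(t_0)$, and put
$$
\pi=\pi_1(F^{-1}(t_0),p_0),\qquad \Gamma=\pi_1(\C\setminus\Delta,t_0).
$$
The group $\pi$ is free of finite rank, with lower central series $L_1=\pi$, $L_{j+1}=[L_j,\pi]$. The group $\Gamma$ acts by monodromy on its conjugacy classes. The \emph{orbit} of $\gamma$ is the normal subgroup $O\subset\pi$ generated by the classes $g\gamma$, $g\in\Gamma$.

Let $K$ be the field of germs of meromorphic functions at $t_0$, let $\K=K((\ep))$, and let $v$ denote the order in $\ep$. Consider the Lie algebra of vector fields
$$
\W=\{\xi\,\partial_t:\ \xi\in\ep K[[\ep]]\}.
$$
We have $v(h')\ge v(h)$ for $h\in\K$, where $h'=\partial_th$, and $v([x,y])\ge v(x)+v(y)$ for $x,y\in\W$.

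Take as a transversal a line through $p_0$, with coordinate $t=F$. The holonomy of \eqref{fol} along $\delta\in\pi$ is a map $P_\delta(t)=t+O(\ep)$. By Taylor's formula, $\rho(\delta)h=h\circ P_\delta$ is an automorphism of $\K$, and $\rho$ is a group homomorphism. The logarithm of $\rho(\delta)$ converges $\ep$-adically and belongs to $\W$. From now on $\mu$ and $M$ are as in \eqref{ret}.

\begin{lemma}[\cite{GI,G}]\label{known}
For every $\delta\in O$ we have $P_\delta(t)=t+\ep^\mu M^\delta(t)+O(\ep^{\mu+1})$ with $M^\delta\in K$. Moreover:
\begin{itemize}
\item[(a)] $\delta\mapsto M^\delta$ is a homomorphism which vanishes on $[O,\pi]$ and on $O\cap L_{\mu+1}$;
\item[(b)] the analytic continuation of $M^\delta$ along $g\in\Gamma$ is $M^{g\delta}$;
\item[(c)] the functions $M^\delta$, as well as the iterated integrals of polynomial forms along loops in the fibers, satisfy linear equations of Fuchs type.
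\end{itemize}
\end{lemma}

For (a) and (b), note that changing the transversal, or conjugating the loop, conjugates the holonomy by a map equal to the identity modulo $\ep$. This does not affect its first non-zero coefficient. Also $\rho(L_j)$ is trivial modulo $\ep^j$. Statement (c) is proved in \cite{G}.

By (b) and (c), the span of the $M^\delta$ is the solution space of the minimal Fuchsian equation of $M$ with coefficients in $\C(t)$.

\begin{definition}
The \emph{length} of $M$ is the least $l$ such that $M^\delta=0$ for all $\delta\in O\cap L_{l+1}$. The \emph{orbit depth} of $\gamma$ is the supremum of those $l$ for which $O\cap L_l\not\subset[O,\pi]$.
\end{definition}

Clearly the length does not exceed the depth. The term ``length'' is justified by the next statement, which is the mechanism behind the bound of \cite{M1}. We include a proof, since we need it for an individual $M$.

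\begin{proposition}\label{chen}
If $M$ has length at most $l$, then it is a linear combination, with coefficients in $\C(t)$, of iterated integrals of polynomial one-forms along $\gamma(t)$ of length at most $l$.
\end{proposition}

\begin{proof}
Choose polynomial forms $\omega_1,\dots,\omega_r$ which give a basis of $H^1(F^{-1}(t_0),\C)$. Let $\mathfrak n$ be the free Lie algebra on $X_1,\dots,X_r$ modulo brackets of length greater than $l$. For $\delta\in\pi$ and $t$ near $t_0$, let $\lambda_t(\delta)\in\mathfrak n$ be the logarithm of the truncated series
$$
1+\sum\Big(\int_{\delta(t)}\omega_{i_1}\cdots\omega_{i_j}\Big)X_{i_1}\cdots X_{i_j},
$$
where $\delta(t)$ is based on the transversal. By the shuffle relations, the coordinates $\lambda^\alpha_t(\delta)$ are linear combinations of iterated integrals of length at most $l$. By Chen's theorem \cite{C}, $\lambda_t$ identifies the complex Malcev Lie algebra of $\pi/L_{l+1}$ with $\mathfrak n$.

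Let $\mathfrak o$ be the ideal of this Malcev algebra spanned by the logarithms of the elements of $O$. The homomorphism $\delta\mapsto M^\delta$ factors through $O/(O\cap L_{l+1})$, so it is given by a linear map $\mathfrak o\to K$. Choose $\dim\mathfrak o$ of the coordinates $\lambda^\alpha_t$ which are independent on $\mathfrak o$. There are unique $r_\alpha\in K$ such that
\begin{equation}\label{repr}
M^\delta(t)=\sum_\alpha r_\alpha(t)\,\lambda^\alpha_t(\delta)\qquad\text{for all }\delta\in O .
\end{equation}
The base point is an algebraic function of $t$. Continuation along a loop which brings it back to itself permutes the elements of $O$, and hence fixes the $r_\alpha$. By Cramer's rule and Lemma \ref{known}(c), the $r_\alpha$ are therefore algebraic.

Since $M^\delta$ is invariant under conjugation, the linear form in \eqref{repr} vanishes on $[\lambda_t(\mathfrak o),\mathfrak n]$. Moving the base point conjugates $\lambda_t(\delta)$ by an element of $\exp\mathfrak n$, so \eqref{repr} holds for any base point. It follows that every branch of the vector $(r_\alpha)$ satisfies \eqref{repr}. The average of these branches is rational.
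\end{proof}

We come to the algebraic statement on which our bounds rest. Let $k$ be a new variable, and let $\Lambda=K[k]((\ep))$ be the ring of Laurent series in $\ep$ with coefficients in $K[k]$. For $0\ne E\in\Lambda$, the \emph{leading coefficient} is the first non-zero coefficient of $E$, and $\deg E$ denotes its degree in $k$. The constants of the derivation $\partial_k$ form the field $\K$. For $x\in\W$ the operator $e^{kx}$ is an automorphism of $\Lambda$ which preserves leading coefficients.

\begin{theorem}\label{flows}
For every $n$ there is an integer $N(n)$ with the following property. If $x_1,\dots,x_n\in\W$ and $S=e^{kx_1}\cdots e^{kx_n}$, then either $St=t$ or
$$
\deg(St-t)\le N(n).
$$
\end{theorem}

The proof uses a property of the Wronskian $W$ with respect to $\partial_k$.

\begin{lemma}\label{wr}
Let $G_1,\dots,G_s\in\Lambda$ be linearly independent over $\K$, and let $E\neq0$ belong to their $\K$-span $V$. Then $W(G_1,\dots,G_s)\ne0$ and
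$$
\deg E\le\deg W(G_1,\dots,G_s)+s-1 .
$$
\end{lemma}

\begin{proof}
Let $V_0=V\cap K[k][[\ep]]$. Taking the coefficients of $s$ suitable powers of $k$ embeds $V_0$ in $K[[\ep]]^s$. Hence $V_0$ is a free $K[[\ep]]$-module of rank $s$, and $\overline V=V_0/\ep V_0$ is an $s$-dimensional subspace of $K[k]$. Choose a basis of $\overline V$ with degrees $0\le d_1<\dots<d_s$, and lift it to a basis $E_1,\dots,E_s$ of $V_0$. The leading coefficient of $E$ lies in $\overline V$, so $\deg E\le d_s$.

Modulo $\ep$, the determinant $W(E_1,\dots,E_s)$ is the Wronskian of polynomials of distinct degrees $d_i$. It is therefore non-zero, of degree
$$
d_1+\dots+d_s-\tfrac12s(s-1)\ \ge\ d_s-(s-1).
$$
Finally, $W(G_1,\dots,G_s)$ differs from it by a non-zero factor in $\K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flows}]
We may omit those $x_i$ which are zero. Put $S_i=e^{kx_1}\cdots e^{kx_i}$, and call a \emph{monomial of level $p$} a product
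$$
h_0\cdot(S_1h_1)\cdots(S_ph_p),\qquad h_0,\dots,h_p\in\K .
$$
Define integers, non-decreasing in both arguments, by
$$
N(0,s)=0,\qquad N(p,s)=N\big(p-1,\ s!\,c^{s(s-1)/2}\big)+s-1,\quad c=\tfrac12p(p+1).
$$
We claim that, for any choice of the $x_i$, a non-zero sum $E$ of at most $s$ monomials of level $p$ satisfies $\deg E\le N(p,s)$. Since $S_nt-t$ is a sum of two monomials of level $n$, the theorem will follow with $N(n)=N(n,2)$.

For $p=0$ the claim is clear. Let $p\ge1$, and call a monomial \emph{pure} if $h_0=1$. A product of pure monomials is pure. As a first step we show that $\partial_k$ sends a pure monomial to a sum of at most $c$ pure monomials.

Put $y_j=S_jx_jS_j^{-1}$; this is also equal to $S_{j-1}x_jS_{j-1}^{-1}$. For $h\in\K$ the Leibniz rule gives
$$
\partial_k(S_ih)=\sum_{j=1}^{i}y_j(S_ih).
$$
Vector fields on a line are proportional, so $x_j=f_jx_{j+1}$ with $f_j\in\K$. Conjugating by $S_j$ we get $y_j=(S_jf_j)\,y_{j+1}$. As $y_i(S_ih)=S_i(x_ih)$, we obtain
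\begin{equation}\label{triang}
\partial_k(S_ih)=\sum_{j=1}^{i}(S_jf_j)(S_{j+1}f_{j+1})\cdots(S_{i-1}f_{i-1})\cdot S_i(x_ih).
\end{equation}
This is a sum of $i$ pure monomials, and summation over $i=1,\dots,p$ proves the first step.

Now $E$ is a $\K$-linear combination of at most $s$ pure monomials. Choose among them a basis $G_1,\dots,G_{s'}$ of their span. By the first step, $W=W(G_1,\dots,G_{s'})$ is a sum of at most $s!\,c^{s(s-1)/2}$ pure monomials. The automorphism $e^{-kx_1}$ turns a pure monomial of level $p$ into a monomial of level $p-1$ for the fields $x_2,\dots,x_p$, and it preserves $\deg$. By induction
$$
\deg W\le N\big(p-1,\ s!\,c^{s(s-1)/2}\big),
$$
and Lemma \ref{wr} gives the claim.
\end{proof}

In the rest of this section we apply Theorem \ref{flows} to the holonomy of \eqref{fol}. Let $T\in\Gamma$ be a loop which follows a path to a point $a\in\Delta\cup\{\infty\}$, turns once around it, and returns. By the stable reduction theorem for pointed curves \cite[Chapter X]{ACG}, some power $T^m$, $m\geq 1$, acts on the fiber as a product of powers of Dehn twists along disjoint simple closed curves. We call them the \emph{twisting curves}. Neither $m$ nor these curves depend on $\omega$. Put $s=(t-a)^{1/m}$, or $s=t^{-1/m}$ if $a=\infty$.

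\begin{theorem}\label{local}
Let $\delta\in O$ be represented by a loop which crosses the twisting curves $n$ times. Then, for every $\omega$, the map $k\mapsto M^{T^{mk}\delta}$, $k\in\Z$, is a polynomial in $k$ of degree at most $N(n)$. Consequently, near $a$,
\begin{equation}\label{logs}
M^\delta=\sum_{j=0}^{N(n)}\varphi_j(s)\log^js
\end{equation}
with $\varphi_j$ meromorphic at $s=0$, and $M^\delta$ is annihilated by an operator of order at most $N(n)+1$ with coefficients meromorphic in $s$.
\end{theorem}

\begin{proof}
At each crossing, $T^{mk}$ inserts into the loop the $k$-th power of a fixed power of a twisting curve. Joining the crossings to $p_0$ along $\delta$, we find $\alpha_1,\dots,\alpha_n\in\pi$ such that $T^{mk}\delta$ is conjugate to
$$
\alpha_1^k\cdots\alpha_n^k\,\delta\qquad\text{for all }k\in\Z .
$$
In particular $\alpha_1^k\cdots\alpha_n^k\in O$.

Let $x_i=\log\rho(\alpha_i)$ and $S=e^{kx_1}\cdots e^{kx_n}$. For integer $k$ we have $S=\rho(\alpha_1^k\cdots\alpha_n^k)$. By Lemma \ref{known}, the coefficients of $\ep,\dots,\ep^{\mu-1}$ in $St-t$ vanish for all integers $k$, and so vanish identically. The coefficient of $\ep^\mu$ is $M^{T^{mk}\delta}-M^\delta$. It is either zero or the leading coefficient of $St-t$, and Theorem \ref{flows} bounds its degree.

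Thus $(T^m-1)^{N(n)+1}M^\delta=0$. Together with Lemma \ref{known}(c) this gives \eqref{logs}. Let $z_1,\dots,z_d$ be a basis of the span of the $T^{mk}M^\delta$, so that $d\le N(n)+1$. As in \cite{BG}, the operator
$$
z\mapsto W(z,z_1,\dots,z_d)/W(z_1,\dots,z_d),
$$
with Wronskians now taken in $t$, annihilates $M^\delta$. Its coefficients are invariant under $T^m$, and hence meromorphic in $s$.
\end{proof}

For an oval which tends to a polycycle through $n$ Morse saddles, $T^k\gamma$ already has the form used in the proof. In this case one may take $m=1$.

The local bound becomes global when only one atypical value matters.

\begin{theorem}\label{global}
Suppose that $\Gamma$ is generated by a loop $T$ around one atypical value, together with finitely many elements which act as products of Dehn twists along curves belonging to $O$. Then there are integers $l$ and $d$, depending only on $F$ and $\gamma$, such that for every $\omega$ the function $M$ has length at most $l$ and satisfies a Fuchsian equation of order at most $d$ with coefficients in $\C(t)$.
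\end{theorem}

\begin{proof}
Let $O'\subset O$ be the normal subgroup generated by the images of $\gamma$, and of the curves in the statement, under all powers of $T$. It is invariant under $T$. A Dehn twist along a curve $\beta$ changes a loop only by inserting conjugates of $\beta^{\pm1}$, so it preserves every normal subgroup containing $\beta$. Therefore $O'$ is invariant under $\Gamma$, and $O'=O$.

It follows that there are $\delta_1,\dots,\delta_q\in O$ such that the classes $T^{mk}\delta_i$, $k\in\Z$, span
$$
Q=(O/[O,\pi])\otimes\C .
$$
Let $N$ be the largest of the bounds given by Theorem \ref{local} for the $\delta_i$, and put
$$
Q'=Q/(T^m-1)^{N+1}Q .
$$
This space does not depend on $\omega$, and its dimension is at most $d=q(N+1)$. By Theorem \ref{local}, the map $\delta\mapsto M^\delta$ factors through $Q'$. This bounds the order of the equation.

The images of $O\cap L_j$ span a decreasing sequence of subspaces $Q'_j\subset Q'$. Choose $l$ so that $Q'_j=Q'_{l+1}$ for all $j>l$. By Lemma \ref{known}(a), the map $\delta\mapsto M^\delta$ vanishes on $Q'_j$ for $j>\mu$. Hence it vanishes on $Q'_{l+1}$, and the length is at most $l$.
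\end{proof}

\section{Examples of Melnikov functions related to products of lines and conics}\label{examples}

The numbers $N(n)$ obtained above grow very fast. For four flows a direct computation gives the sharp bound, and this settles the case of the square.

\subsection{Toy example: four flows}

Let $S=e^{kx_1}e^{kx_2}e^{kx_3}e^{kx_4}$, and put
$$
u=x_1+x_2,\quad w=x_3+x_4,\quad Y=-x_2,\quad Z=x_2+x_3,\quad u_j=(\ad Y)^ju .
$$
Differentiating in $k$ we get
\begin{equation}\label{dS}
\partial_kS=e^{kx_1}e^{kx_2}\,E\,e^{kx_3}e^{kx_4},\qquad E=e^{k\ad Y}u+e^{k\ad(Y+Z)}w .
\end{equation}
Write $E=\sum_{j\ge0}e_jk^j/j!$, so that $e_j=u_j+(\ad(Y+Z))^jw$. Then
\begin{equation}\label{rec}
e_0=u+w,\qquad e_{j+1}=[Y+Z,e_j]-[Z,u_j].
\end{equation}
These formulas hold in any Lie algebra in which the exponentials converge. The brackets $[Z,u_j]$ correspond to the commutators introduced in \cite{M2}. The following lemma extends to all orders in $\ep$ the obstruction found there.

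\begin{lemma}\label{four}
Let $x_1,\dots,x_4\in\W$ and suppose that $St-t=O(\ep^\mu)$. Then the coefficient of $\ep^\mu$ in $St-t$ has degree at most $3$ in $k$.
\end{lemma}

\begin{proof}
By \eqref{dS}, the series $\partial_k(St)$ and $Et$ have the same order and the same leading coefficient. Thus $v(e_j)\ge\mu$ for all $j$, and it suffices to prove that $v(e_j)>\mu$ for $j\ge3$. By \eqref{rec},
\begin{equation}\label{cong}
v([Z,u_j])\ge\mu,\qquad e_{j+1}\equiv-[Z,u_j]\pmod{\ep^{\mu+1}} .
\end{equation}
If $Z=0$ or $u=0$ we are done. Otherwise write
$$
Y=\eta\,\partial_t,\qquad [Y,Z]=gZ,\qquad u_j=f_jZ,\qquad \eta,g,f_j\in\K .
$$
Since $\ad Y$ raises the order, we have
$$
v(\eta)\ge1,\qquad v(g)\ge1,\qquad v(f_j)\ge v(f_0)+j .
$$
Further, $v([Z,u_j])=2v(Z)+v(f_j')$. With $\nu=\mu-2v(Z)$, the first part of \eqref{cong} says that $v(f'_j)\ge\nu$ for all $j$.

Differentiating the relation $f_{j+1}=\eta f_j'+gf_j$ gives
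$$
f'_{j+1}=(\eta f_j')'+gf_j'+g'f_j\equiv g'f_j\pmod{\ep^{\nu+1}} .
$$
For $j=0$ this shows that $v(g'f_0)\ge\nu$. For $j\ge1$ we deduce $v(g'f_j)\ge\nu+j$, and hence $v(f'_{j+1})>\nu$. Thus $v([Z,u_j])>\mu$ for $j\ge2$, and the second part of \eqref{cong} completes the proof.
\end{proof}

\subsection{The case of the square}\label{square}

Let $F=(x^2-1)(y^2-1)$, and let $\gamma(t)$, $0<t<1$, be the real oval around the origin. The following description of its orbit goes back to \cite{M2}.

\begin{lemma}\label{model}
The group $\pi$ is freely generated by $\gamma$ and four loops $\delta_1,\dots,\delta_4$, and $O$ is the normal subgroup generated by $\gamma$ and the elements
$$
w_k=\delta_1^k\delta_2^k\delta_3^k\delta_4^k,\qquad k\in\Z .
$$
\end{lemma}

\begin{proof}
For every $t\in\C$ the closure of $F^{-1}(t)$ in $\mathbb P^1\times\mathbb P^1$ meets infinity at the four points $(\pm1,\infty)$, $(\infty,\pm1)$, and it is smooth there. The critical points of $F$ are the origin, on the level $1$, and the four saddles $(\pm1,\pm1)$, on the level $0$. All of them are Morse points. Hence $\Delta=\{0,1\}$. The monodromy $T_1$ is the twist along $\gamma$, and $T_0$ is the product of the twists along the four cycles vanishing at the saddles.

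The zero fiber is a closed chain of four lines. The four vanishing cycles therefore cut a nearby fiber into four annuli with one puncture each. The oval $\gamma$ follows the boundary of the square and crosses each cycle once. The union of $\gamma$ and the four cycles is thus a deformation retract of the fiber. Joining the cycles to the base point along $\gamma$, we obtain free generators $\gamma,\delta_1,\dots,\delta_4$. With suitable orientations $T_0^k\gamma=w_k\gamma$.

The normal subgroup generated by the loops $T_0^k\gamma$ is invariant under $T_0$. It is invariant under $T_1$ because it contains $\gamma$. Hence it equals $O$.
\end{proof}

\begin{proposition}[\cite{M2}]\label{depth}
The orbit depth of $\gamma$ is infinite.
\end{proposition}

\begin{proof}
We give a short argument for completeness. Fix $i\ge0$ and consider the nilpotent Lie algebra with basis $Y,u_0,\dots,u_i,z_0,\dots,z_i,c$, whose non-zero brackets are
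$$
[Y,u_j]=u_{j+1}\ \ (j<i),\qquad [Y,z_j]=-z_{j-1}\ \ (j>0),\qquad [z_j,u_j]=c .
$$
Choose $x_1,\dots,x_4$ with this $Y$ and with $Z=z_i$, $u=-w=u_0$. By \eqref{rec}, $e_{i+1}=-c$ and all other $e_j$ vanish. By \eqref{dS}, $S=\exp(-ck^{i+2}/(i+2)!)$.

The representation $\gamma\mapsto1$, $\delta_j\mapsto e^{x_j}$ therefore sends $O$ into the center. After rescaling, it defines a homomorphism $O/[O,\pi]\to\C$ with $w_k\mapsto k^{i+2}$. These homomorphisms are linearly independent, so $O/[O,\pi]$ is not finitely generated. On the other hand, $O/(O\cap L_l)$ is a subgroup of a finitely generated nilpotent group, and so is finitely generated. Thus $O\cap L_l\not\subset[O,\pi]$ for every $l$.
\end{proof}

\begin{theorem}\label{main}
For every polynomial perturbation of $d\big((x^2-1)(y^2-1)\big)=0$, the first non-zero Melnikov function along $\gamma$ is a linear combination, with coefficients in $\C(t)$, of iterated integrals of length at most three. It satisfies a Fuchsian equation of order at most four.
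\end{theorem}

\begin{proof}
Let $x_i=\log\rho(\delta_i)$ and $S=e^{kx_1}\cdots e^{kx_4}$. As in the proof of Theorem \ref{local}, $St-t=O(\ep^\mu)$, and the coefficient of $\ep^\mu$ is $M^{w_k}$ for integer $k$. By Lemma \ref{four},
\begin{equation}\label{cubic}
M^{w_k}=m_1k+m_2k^2+m_3k^3,\qquad m_1,m_2,m_3\in K .
\end{equation}
By Lemma \ref{model}, all the $M^\delta$ lie in the span of $M,m_1,m_2,m_3$. This gives the bound on the order.

To bound the length, let $\mathfrak f$ be the completed free complex Lie algebra on $c,d_1,\dots,d_4$, graded by degree. Embed $\pi$ in $\exp\mathfrak f$ by $\gamma\mapsto e^c$, $\delta_i\mapsto e^{d_i}$. There is a continuous homomorphism $\rho_*:\mathfrak f\to\W$ such that $\rho(\delta)=\exp\rho_*(\log\delta)$ for all $\delta\in\pi$. For $\delta\in O$, the function $M^\delta$ is the coefficient of $\ep^\mu\partial_t$ in $\rho_*(\log\delta)$.

By the Campbell-Hausdorff formula,
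$$
\log w_k=\sum_{j\ge1}k^j\Phi_j,
$$
where $\Phi_j\in\mathfrak f$ is homogeneous of degree $j$. We have $v(\rho_*c)=\mu$ and $v(\rho_*\Phi_j)\ge\mu$ for all $j$. By \eqref{cubic}, $v(\rho_*\Phi_j)>\mu$ for $j\ge4$.

Let $I$ be the closed ideal generated by $c$ and the $\Phi_j$. It is graded, and it contains $\log\delta$ for every $\delta\in O$. The homomorphism $\rho_*$ sends $I$ to fields of order at least $\mu$, and hence $[I,\mathfrak f]$ to fields of order greater than $\mu$.

Now let $\delta\in O\cap L_4$. Then $\log\delta$ has components of degree $j\ge4$ only. Its component of degree $j$ belongs to $I$, and so to $\C\Phi_j+[I,\mathfrak f]$. It follows that $v(\rho_*\log\delta)>\mu$, that is, $M^\delta=0$. Thus $M$ has length at most three, and Proposition \ref{chen} applies.
\end{proof}

A perturbation of this foliation for which $M$ has length three is constructed in \cite{M2}. Together with Proposition \ref{depth} and Theorem \ref{main} this gives the following.

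\begin{corollary}
For the oval of $F=(x^2-1)(y^2-1)$ the orbit depth is infinite, while the maximal length of the first non-zero Melnikov function is exactly three. The optimality conjecture of \cite{M1} is false.
\end{corollary}

The orbit depth takes into account representations of $\pi$ in all nilpotent groups, such as those in Proposition \ref{depth}. A holonomy acts on a line, where any two vector fields are proportional. This is the fact used in \eqref{triang} and in Lemma \ref{four}, and it accounts for the gap between the two invariants.

\subsection{The Lotka-Volterra case}\label{lv}

Let $F$ be one of the polynomials
$$
x^p(y^2+x-1)^q\quad(p,q\text{ relatively prime}),\qquad (xy)^p(x+y-1).
$$
As shown in \cite[Section 3]{BG}, $F$ has two atypical values, $0$ and $c$, and $c$ corresponds to a single Morse point. Let $\gamma$ be the oval vanishing at this point. The monodromy around $c$ is the Dehn twist along $\gamma$. Theorem \ref{global} therefore applies, with $T$ the loop around $0$.

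\begin{corollary}
For each of these polynomials, the length of the first non-zero Melnikov function along $\gamma$, and the order of its minimal Fuchsian equation, are bounded by constants depending only on the exponents. The bounds are independent of the degree of $\omega$ and of the order $\mu$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{ACG} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of algebraic curves, Vol. II}, Springer, 2011.

\bibitem{BG} M. Bobie\'nski, L. Gavrilov, \emph{On the reduction of the degree of linear differential operators}, arXiv:1003.0629.

\bibitem{C} K.-T. Chen, \emph{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977), 831--879.

\bibitem{Fr} J.-P. Fran\c coise, \emph{Successive derivatives of a first return map, application to the study of quadratic vector fields}, Ergodic Theory Dynam. Systems 16 (1996), 87--96.

\bibitem{G} L. Gavrilov, \emph{Higher order Poincar\'e-Pontryagin functions and iterated path integrals}, Ann. Fac. Sci. Toulouse Math. 14 (2005), 663--682.

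\bibitem{G2} L. Gavrilov, \emph{On the number of limit cycles which appear by perturbation of Hamiltonian two-saddle cycles of planar vector fields}, Bull. Braz. Math. Soc. 42 (2011), 1--23.

\bibitem{GI} L. Gavrilov, I. D. Iliev, \emph{The displacement map associated to polynomial unfoldings of planar Hamiltonian vector fields}, Amer. J. Math. 127 (2005), 1153--1190.

\bibitem{Kh} A. G. Khovanskii, \emph{Fewnomials}, Amer. Math. Soc., 1991.

\bibitem{KPT} P. Koiran, N. Portier, S. Tavenas, \emph{A Wronskian approach to the real $\tau$-conjecture}, J. Symbolic Comput. 68 (2015), 195--214.

\bibitem{M1} P. Marde\v si\'c, D. Novikov, L. Ortiz-Bobadilla, J. Pontigo-Herrera, \emph{Bounding the length of iterated integrals of the first nonzero Melnikov function}, Mosc. Math. J. 18 (2018), 367--386.

\bibitem{M2} P. Marde\v si\'c, D. Novikov, L. Ortiz-Bobadilla, J. Pontigo-Herrera, \emph{Infinite orbit depth and length of Melnikov functions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 36 (2019), 1941--1957.

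\bibitem{M3} P. Marde\v si\'c, D. Novikov, L. Ortiz-Bobadilla, J. Pontigo-Herrera, \emph{Nilpotence of orbits under monodromy and the length of Melnikov functions}, Physica D 427 (2021).

\bibitem{M4} P. Marde\v si\'c, D. Novikov, L. Ortiz-Bobadilla, J. Pontigo-Herrera, \emph{Noetherianity and length of Melnikov functions}, preprint.

\bibitem{R} R. Roussarie, \emph{On the number of limit cycles which appear by perturbation of separatrix loop of planar vector fields}, Bol. Soc. Brasil. Mat. 17 (1986), 67--101.

\bibitem{VP} M. Voorhoeve, A. J. van der Poorten, \emph{Wronskian determinants and the zeros of certain functions}, Indag. Math. 37 (1975), 417--424.

\end{thebibliography}

\end{document}
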